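# Short proofs of the 2-dominance bounds for triangulation graphs and curvilinear art galleries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of edges or diagonals 2-dominates a triangulated polygon if its endpoints include two vertices of every triangle. Karavelas proved that $\lfloor\frac{n+1}{3}\rfloor$ diagonal guards, or $\lfloor\frac{2n+1}{5}\rfloor$ edge guards (two if $n=4$), 2-dominate every triangulation graph on $n$ vertices, and that both bounds are tight. He deduced the same upper bounds for monitoring piecewise-convex polygons with mobile or edge guards.

We obtain both upper bounds from a single reduction: merge four or six consecutive vertices, solve the smaller problem, and extend the solution in one of two ways. Tightness follows by counting. We also give a self-contained proof of the geometric theorem. Finally, a standard dynamic program lowers the time needed to find $\lfloor\frac{2n+1}{5}\rfloor$ edge guards from $O(n^2)$ to $O(n)$ for triangulation graphs, and to $O(n\log n)$ for piecewise-convex polygons.

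*Key words:* art gallery, triangulation graphs, 2-dominance, edge guards, mobile guards, piecewise-convex polygons

## 1 Introduction

Many art gallery theorems are proved through a statement about triangulations. Chvátal [5] showed in this way that $\lfloor\frac n3\rfloor$ vertices monitor any simple polygon with $n$ vertices, and Fisk [6] replaced his induction by a 3-coloring. O'Rourke [11, 12] proved the bound $\lfloor\frac n4\rfloor$ for *mobile guards*, which patrol an edge or a diagonal. His method cuts off a small piece of the triangulation, examines its possible shapes, and contracts an edge when necessary. Biniaz [3] has since given a short proof of O'Rourke's theorem.

For *piecewise-convex polygons*, whose walls are convex arcs bulging outwards, the tight bounds are $\lfloor\frac{2n}{3}\rfloor$ vertex guards, due to Karavelas, Tóth and Tsigaridas [9], and $\lceil\frac n2\rceil$ point guards, due to Cano, Tóth and Urrutia [4]. To treat edge and mobile guards, Karavelas [8] introduced 2-dominance. His main results are the following.

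1. Every triangulation graph with $n\ge3$ vertices is 2-dominated by $\lfloor\frac{n+1}{3}\rfloor$ edges or diagonals, and by $\lfloor\frac{2n+1}{5}\rfloor$ edges (two if $n=4$). Both bounds are tight for every $n$.
2. The same numbers of mobile guards and edge guards, respectively, monitor every piecewise-convex polygon with $n\ge2$ vertices.

The proofs in [8] follow O'Rourke's method. For edge guards, the piece cut off has five to eight boundary edges. This leads to more than twenty subcases, besides a contraction lemma and a case analysis of octagons and enneagons. For diagonal guards there is a long proof, and a shorter one in an appendix that relies on the contraction lemma and on the cases $n\le7$. We know of no other proofs of these results.

In this paper we prove both statements in full, without classifying the pieces that can be cut off. We need only two consecutive vertices whose neighbors all lie nearby. We merge a block containing them into one vertex, and we choose the new guards *after* solving the smaller graph, according to whether the first vertex of the block is already covered. Table 1 shows the entire inductive step.

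| Guard type | Block merged | Add, if $v_0$ is covered | Add otherwise |
|---|---|---|---|
| diagonal | $v_0,\dots,v_3$ | $v_2v_3$ | $v_0v_2$ |
| edge | $v_0,\dots,v_5$ | $v_2v_3,\ v_4v_5$ | $v_0v_1,\ v_3v_4$ |

*Table 1: The inductive step, with the vertices labeled as in Lemma 1.*

Several ingredients are borrowed. Lemma 1 is Chvátal's shortest-diagonal argument, with the threshold used in the appendix of [8]. Contraction of boundary edges comes from O'Rourke. Alvarado, Dantas and Rautenbach [1, Lemma 2] also contract first and choose the extension afterwards, for a different domination parameter. Our extremal graphs for edge guards are modeled on those of [8], although a count replaces the induction used there. The geometric reduction uses the rooms and crescents of [8, 9, 10], and we prove the properties that we need.

Sections 2 and 3 treat diagonal and edge guards in triangulation graphs, and Section 3 ends with the algorithm. Section 4 transfers the bounds to piecewise-convex polygons. Section 5 lists some remaining questions.

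## 2 2-dominance of triangulation graphs: diagonal guards

A *triangulation graph* $T$ on $n\ge3$ vertices consists of the $n$ sides of a convex polygon, called *edges*, and $n-3$ pairwise non-crossing *diagonals*. A *link* is an edge or a diagonal, and $N(v)$ is the set of vertices linked to $v$. We label the vertices $v_0,\dots,v_{n-1}$ along the boundary, in either direction.

Given a set $D$ of links, called *guards*, a vertex is *covered* if it is an endpoint of a guard, and *free* otherwise. The set $D$ *2-dominates* $T$ if each triangle has at least two covered vertices. Every link lies in a triangle, so

$$D \text{ 2-dominates } T\iff\text{no two free vertices are adjacent.}$$

A *diagonal guard* may be any link, whereas an *edge guard* must be an edge.

**Lemma 1.** *If $n\ge5$, the vertices can be labeled so that $v_0v_2$ is a diagonal and*

$$N(v_1)=\{v_0,v_2\},\qquad N(v_2)\subseteq\{v_0,v_1,v_3,v_4\}.$$

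*Proof.* Take a shortest boundary path $v_0\dots v_k$ with $k\ge3$ whose ends are adjacent. One exists, since $k=n-1$ qualifies. The link $v_0v_k$ lies in a triangle $v_0v_jv_k$ with $0<j<k$, and minimality gives $j\le2$ and $k-j\le2$. One of these numbers equals $2$, so after reversing the path if necessary, $j=2$ and $k\le4$. The claims follow because no link crosses $v_0v_2$ or $v_0v_k$. ∎

Suppose that $n\ge4$ and that we merge the two ends of an edge. This creates no crossing. The two ends have exactly one common neighbor, so the number of links drops by two, and the result is again a triangulation graph.

By repetition, for $s\le n-3$, merging the *block* $B=\{v_0,\dots,v_s\}$ into one vertex $x$ yields a triangulation graph $T/B$ on $n-s$ vertices, with boundary cycle $x,v_{s+1},\dots,v_{n-1}$. To *lift* a set of links of $T/B$, replace each link $xy$ in it by some link of $T$ joining $y$ to $B$, and keep the others.

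**Lemma 2.** *Let $D'$ 2-dominate $T/B$, and let $D$ be a set of links of $T$ containing a lift of $D'$. Suppose that*

*(a) some $w\in\{v_0,\dots,v_{s-1}\}$ has all its neighbors in this set, and $D$ covers the other vertices of this set;*

*(b) if $D'$ covers $x$, then $D$ covers $v_s$.*

*Then $D$ 2-dominates $T$.*

*Proof.* By (a), a link of $T$ with two free ends has both ends in $\{v_s,\dots,v_{n-1}\}$, so it becomes a link of $T/B$. An end outside $B$ is free for $D'$ because $D$ contains a lift of $D'$. If $v_s$ is an end, then $x$ is free for $D'$ by (b). So $D'$ leaves two adjacent vertices free, a contradiction. ∎

**Theorem 3.** *Every triangulation graph with $n\ge3$ vertices is 2-dominated by at most $\lfloor\frac{n+1}{3}\rfloor$ diagonal guards. For every $n\ge3$, some triangulation graph needs this many.*

*Proof.* For $n=3,4,5$ take, respectively, one edge, the diagonal, and two disjoint edges.

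For $n\ge6$, label $T$ as in Lemma 1 and let $B=\{v_0,\dots,v_3\}$. By induction, $T/B$ has a 2-dominating set $D'$ of at most $\lfloor\frac{n+1}{3}\rfloor-1$ links. The only possible neighbor of $v_1$ or $v_2$ outside $B$ is $v_4$, which is also adjacent to $v_3$. Hence $D'$ has a lift $L$ that meets $B$ only in $v_0$ or $v_3$. Put

$$D=\begin{cases}L\cup\{v_2v_3\}&\text{if $L$ covers $v_0$,}\\ L\cup\{v_0v_2\}&\text{otherwise.}\end{cases}$$

Condition (a) of Lemma 2 holds with $w=v_1$. Condition (b) holds too: in the first case the new guard covers $v_3$, and in the second any guard at $x$ was lifted to $v_3$. This proves the upper bound.

For the lower bound take the fan, in which a vertex $h$ is joined to all vertices of a path with $n-2$ edges. Each of these edges must share a vertex with a guard, and one guard serves at most three of them. Some guard contains $h$ or the first vertex of the path, and that guard serves at most two. Thus $3|D|-1\ge n-2$, which gives $|D|\ge\lceil\frac{n-1}{3}\rceil=\lfloor\frac{n+1}{3}\rfloor$. ∎

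## 3 2-dominance of triangulation graphs: edge guards

The induction now removes five vertices at a time and must avoid the exceptional value $n=4$. We begin with its base cases.

**Lemma 4.** *For $n\in\{3,5,6,7,9\}$, every triangulation graph with $n$ vertices is 2-dominated by $\lfloor\frac{2n+1}{5}\rfloor$ edge guards.*

*Proof.* For $n=3,5,7$ the bound equals $\frac{n-1}{2}$, and that many disjoint edges leave only one vertex free.

For $n=6,9$ the bound equals $\frac n3$. By taking every third edge, we can leave free exactly the vertices whose indices lie in a prescribed residue class modulo $3$. So it suffices to find an independent class. Use the labeling of Lemma 1. For $n=6$, the class $\{v_1,v_4\}$ is independent. For $n=9$, the only possible links within $\{v_1,v_4,v_7\}$ and within $\{v_2,v_5,v_8\}$ are $v_4v_7$ and $v_5v_8$. These cross, so one of them is absent. ∎

**Theorem 5.** *Every triangulation graph with $n\ge3$ vertices is 2-dominated by at most $\lfloor\frac{2n+1}{5}\rfloor$ edge guards if $n\ne4$, and by two if $n=4$.*

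*Proof.* For $n=4$ take two opposite edges. By Lemma 4 we may now assume that $n=8$ or $n\ge10$, so that $n-5\ge3$ and $n-5\ne4$.

Label $T$ as in Lemma 1 and let $B=\{v_0,\dots,v_5\}$. By induction, $T/B$ has a 2-dominating set $D'$ of at most $\lfloor\frac{2n+1}{5}\rfloor-2$ edges. Lift it to a set $L$ of edges of $T$, replacing $v_{n-1}x$ by $v_{n-1}v_0$ and $xv_6$ by $v_5v_6$ where they occur. Put

$$D=\begin{cases}L\cup\{v_2v_3,\ v_4v_5\}&\text{if $L$ covers $v_0$,}\\ L\cup\{v_0v_1,\ v_3v_4\}&\text{otherwise.}\end{cases}$$

Condition (a) of Lemma 2 holds with $w=v_1$ in the first case and $w=v_2$ in the second. Condition (b) holds too: in the first case a new guard covers $v_5$, and in the second any guard at $x$ was lifted to $v_5$. ∎

**Theorem 6.** *For every $n\ge3$, some triangulation graph needs as many edge guards as Theorem 5 provides.*

*Proof.* For $n=4$, one edge leaves both ends of the opposite edge free.

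Otherwise write $n=5m+r$ with $0\le r\le4$, and read indices modulo $n$. We must force $2m$ guards if $r\le1$, and $2m+1$ guards if $r\ge2$. Take a triangulation graph containing the diagonals $v_{5i+1}v_{5i+4}$ for $0\le i<m$. Call the five edges of the path $v_{5i}\dots v_{5i+5}$ the $i$-th *group*.

Only edges of the $i$-th group meet the 4-cycle $v_{5i+1}v_{5i+2}v_{5i+3}v_{5i+4}$, and any single one of them misses two adjacent vertices of this cycle. So every group contains at least two guards, which settles $r\le1$. If $r\ge3$, no group meets the edge $v_{5m+1}v_{5m+2}$, so one more guard is needed.

If $r=2$, choose the triangulation so that $h=v_{5m+1}$ is adjacent to the $3m+1$ vertices $v_j$ with $0\le j\le5m$ and $j\equiv0,1,4\pmod5$. These links cross none of the prescribed diagonals. If $h$ is covered, there is a guard outside the groups, and we are done. If $h$ is free, those $3m+1$ neighbors are covered, and so is one end of each of the $m$ edges $v_{5i+2}v_{5i+3}$. Covering $4m+1$ vertices takes at least $2m+1$ guards. ∎

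### 3.1 Computing 2-dominating sets in linear time

There is no need to implement the inductions. A *smallest* 2-dominating set meets the bounds, and the usual dynamic programming for graphs of bounded treewidth [2] finds one. We spell it out.

**Theorem 7.** *Given a triangulation graph, a smallest 2-dominating set of diagonal guards, or of edge guards, can be computed in $O(n)$ time and space.*

*Proof.* For a link $v_iv_j$ with $i<j$, let $T_{ij}$ be the subgraph induced by $v_i,\dots,v_j$. A *partial solution* for $T_{ij}$ is a pair $(S,D)$, where $S$ is a set of vertices of $T_{ij}$ meeting all its links, and $D$ is a set of permitted guards in $T_{ij}$ covering $S\setminus\{v_i,v_j\}$. Its *type* records which of $v_i,v_j$ lie in $S$ and which are covered by $D$. For each of the at most 16 types we store the least value of $|D|$.

For $j=i+1$ this takes constant time. Otherwise let $v_iv_kv_j$ be the triangle with $i<k<j$. The partial solutions for $T_{ij}$ arise by uniting partial solutions for $T_{ik}$ and $T_{kj}$ that agree on whether $v_k\in S$, and optionally adding the guard $v_iv_j$ if it is permitted. The only further requirements are that $S$ contain $v_i$ or $v_j$, and that $v_k$ be covered if it lies in $S$.

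These requirements, and the resulting type, depend only on the two given types and on whether $v_iv_j$ is added. The sizes add, so each triangle costs constant time. For $T=T_{0,n-1}$, choose the best type in which each of $v_0,v_{n-1}$ is covered if it lies in $S$, and trace back the choices. ∎

## 4 Piecewise-convex polygons

A *convex arc* is either a line segment or a *curved* arc, meaning a simple arc that bounds a convex region together with the segment joining its ends. That segment is its *chord*, and the closed region is its *room*.

A *piecewise-convex polygon* $P$ is a closed Jordan region whose boundary is divided by $n\ge2$ vertices into convex arcs, its *edges*, and which is locally convex away from its vertices. That is, every other point of $P$ is the center of a disk that meets $P$ in a convex set.

A point $p$ *sees* $q$ if the segment $pq$ lies in $P$. An *edge guard* is an edge of $P$. A *mobile guard* is an edge, or a segment in $P$ joining two vertices. A set of guards *monitors* $P$ if every point of $P$ sees a point of some guard.

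A *cut* is a segment between two vertices whose relative interior lies in the interior of $P$. Fix a maximal family of cuts with disjoint relative interiors. It divides $P$ into *cells*, each of which is a piecewise-convex polygon with no cut.

**Lemma 8.** *A cell $Q$ with no curved edge is a triangle. Any other cell has exactly one curved edge $a$, and its remaining edges form a polygonal path $\gamma$. If $R$ is the room of $a$, then either*

*(i) $\gamma$ is the chord of $a$, and $Q=R$; or*

*(ii) $\gamma$ runs through the interior of $R$, and splits $R$ into $Q$ and a convex polygon $K$ bounded by $\gamma$ and the chord.*

In case (ii) we call $Q$ a *crescent*. All other cells are convex.

*Proof.* The first claim holds because every straight-edged simple polygon with at least four vertices has a cut.

Let $a$ be a curved edge of $Q$, and let $\gamma$ be a shortest path in $Q$ between its ends. This path exists because $Q$ is compact and $a$ has finite length. By local convexity, $\gamma$ is straight except at vertices, so the vertices on it divide it into segments.

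If the relative interior of such a segment touches $\partial Q$, local convexity forces it to follow $\partial Q$ near the point of contact. By connectedness, the whole segment then lies in $\partial Q$. Since $Q$ has no cut, all of $\gamma$ lies in $\partial Q$. The edge $a$ is curved and has no vertex in its relative interior, so $\gamma\ne a$. Hence $\gamma$ is the rest of the boundary. The angle of $Q$ at each inner vertex of $\gamma$ is at least $\pi$, since otherwise $\gamma$ could be shortened.

Every point of $Q\setminus a$ is therefore the midpoint of a nondegenerate segment in $Q$. So all extreme points of the convex hull of $Q$ lie on $a$, and $Q\subseteq R$.

Suppose that $\gamma$ meets the relative interior of the chord. At such a point $Q$ has angle at least $\pi$ and lies on one side of the chord, so $\gamma$ follows the chord in both directions. By connectedness $\gamma$ is the chord, which is (i).

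Otherwise $\gamma$ splits $R$ into $Q$ and a simple polygon $K$. The angles of $K$ are at most $\pi$: at the inner vertices of $\gamma$ by the above, and at its ends because $K\subseteq R$. So $K$ is convex, which is (ii). ∎

Call an interior point of $P$ *generic* if it lies on no line through two vertices. Generic points are dense in $P$, and each lies in the interior of a cell.

**Lemma 9.** *Let $q$ be a generic point.*

*(i) The point $q$ sees both ends of some edge of its cell.*

*(ii) If $q$ sees a vertex $c$ of any crescent, then it sees a point on the curved edge of that crescent.*

*Proof.* We use the notation of Lemma 8.

(i) This is clear in a convex cell. In a crescent we have $q\notin K$, so $q$ lies strictly beyond the line of some side $cc'$ of $K$. That side is not the chord, since $q\in R$, so it is an edge of $\gamma$. The segments $qc$ and $qc'$ lie in $R$ and meet $K$ only at $c$ and $c'$. Hence they lie in $Q$.

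(ii) We may assume that $c$ is not an end of $a$, so $c$ is interior to $R$. Let $cc'$ be an edge of $\gamma$. Its line supports $K$ and misses $q$. Thus one of the two rays from $c$ along the line $qc$ meets $K$ only at $c$. This ray leaves $R$ at a point $p\notin K$, so $p\in a$ and $cp\subseteq Q$. As $q,c,p$ are collinear, $qp\subseteq qc\cup cp\subseteq P$. ∎

### 4.1 Mobile and edge guards

Let $n\ge3$. The pairs of vertices joined by our cuts do not cross in the cyclic order of $\partial P$. Together with the boundary cycle, they therefore extend to a triangulation graph $T_P$. The ends of any edge of a cell are adjacent in $T_P$. Also, no cut separates the ends of a diagonal of $T_P$, so these ends are vertices of a common cell.

Following [8], assign a guard $g(\ell)$ of $P$ to each link $\ell$ of $T_P$:

- If $\ell$ is an edge, $g(\ell)$ is the corresponding edge of $P$.
- If $\ell$ is a diagonal that comes from a cut or joins two vertices of a convex cell, $g(\ell)$ is the segment between its ends.
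- Any other diagonal joins two vertices of a crescent, and $g(\ell)$ is the curved edge of that crescent.

**Lemma 10.** *If $D$ 2-dominates $T_P$, then $g(D)$ monitors $P$.*

*Proof.* By Lemma 9(i), a generic point $q$ sees two adjacent vertices of $T_P$. One of them is an end of some $\ell\in D$. Either $g(\ell)$ contains this vertex, or Lemma 9(ii) applies. In both cases $q$ sees a point of $g(\ell)$. Since $P$ and the guards are compact, the monitored points form a closed set. This set contains all generic points, so it equals $P$. ∎

For running times we assume, as in [10], a real RAM and edges that are algebraic arcs of constant degree. We use two published algorithms, neither of which is needed for the bounds on the number of guards.

- A straight-edged simple polygon with $m$ vertices can be triangulated in $O(m\log m)$ time and $O(m)$ space [7].
- The chains of all curved edges of $P$ can be computed in $O(n\log n)$ time and $O(n)$ space [9, 10].

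Here the *chain* of a curved edge with ends $u,v$ is defined as follows. If its room has vertices of $P$ in its interior, take the convex hull of these vertices and $u,v$. The chain lists the vertices along the boundary of this hull from $u$ to $v$, on the side away from the chord. Otherwise the chain lists the vertices on the chord.

**Theorem 11.** *Every piecewise-convex polygon with $n\ge2$ vertices can be monitored by at most $\lfloor\frac{n+1}{3}\rfloor$ mobile guards, and by at most $\lfloor\frac{2n+1}{5}\rfloor$ edge guards (two if $n=4$). Both guard sets can be computed in $O(n\log n)$ time and $O(n)$ space.*

*Proof.* If $n=2$, every cell is convex and contains both vertices, so either edge monitors $P$. For $n\ge3$ the bounds follow from Theorems 3 and 5 and Lemma 10, since $g$ maps edges to edges.

For the algorithm, note that a cell with a curved edge $a$ contains no vertices of $P$ besides those of its path $\gamma$. By Lemma 8, $\gamma$ is therefore the chain of $a$. Compute all chains and cut off these cells. What remains consists of straight-edged polygons of total size $O(n)$, and triangulating them completes a maximal family of cuts. Complete $T_P$ by adding a combinatorial fan on the vertices of each curved cell. Then apply Theorem 7 and the map $g$, in linear time. ∎

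## 5 Discussion and open problems

Both 2-dominance bounds come from one local configuration and one lifting lemma. Three vertices pay for one diagonal guard, and five vertices pay for two edge guards.

Theorems 5 and 7 also answer the question in [8] of whether $\lfloor\frac{2n+1}{5}\rfloor$ edge guards can be found in subquadratic time and linear space. Since $\lfloor\frac{2n+1}{5}\rfloor\le\lfloor\frac{3n}{7}\rfloor$ for $n\ge3$, they imply the $\lfloor\frac{3n}{7}\rfloor$ result of [8], which was proved there by a separate case analysis in order to obtain a fast algorithm.

We have not revisited the results of [8] on monotone polygons, or its piecewise-convex polygons that require $\lfloor\frac n3\rfloor$ mobile guards or $\lceil\frac n3\rceil$ edge guards. In particular, our argument does not narrow the gap between $\lceil\frac n3\rceil$ and $\lfloor\frac{2n+1}{5}\rfloor$ for geometric edge guards. As Karavelas observed, and as Theorem 6 confirms, a general bound on 2-dominance cannot do so. It would also be interesting to know whether merging blocks shortens the proof of Shermer's $\lfloor\frac{3n}{10}\rfloor$ bound for ordinary domination by edge guards (see [13]).
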